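\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{notation}{Additional notation}
\newtheorem*{outline}{Outline of the proof}
\numberwithin{equation}{section}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[An inverse theorem for the box principle]
{An inverse theorem for the box principle and optimal approximation
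by conjugate algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 11J13; Secondary 11J82}
\keywords{conjugate algebraic numbers, Wirsing's problem, Gel'fond's
criterion, box principle, difference equations}

\begin{abstract}
Take finitely many transcendental numbers in a field of transcendence
degree one, and let each of them start a long arithmetic or geometric
progression with the same rational difference or ratio. We show that
the resulting $N$ points are simultaneously approximated by conjugate
algebraic numbers of large degree $n$ with exponent $(1-\eps)n/N$.
This is the value predicted by the box principle, so the analogue of
Wirsing's conjecture holds asymptotically for these points. We also
prove Gel'fond's criterion on such sets with the optimal constant.
Both results come from an inverse theorem: on a long progression, the
box principle can be beaten by a factor $1+\eps$ in the exponent only
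in the presence of an extremely good algebraic approximation of much
smaller degree.
\end{abstract}

\maketitle

\section{Introduction}

Dirichlet's box principle predicts how well a transcendental real
number $\xi$ can be approached by algebraic numbers of degree at most
$n$, and how small integer polynomials of that degree can be at $\xi$.
What is known for all $\xi$ misses these predictions by constant
factors in the exponent. Wirsing \cite{Wi} conjectured the exponent of
approximation $n+1$, and the bound of Po\"els \cite{P1} is about
$0.765\,n$. For approximation by algebraic integers, Davenport and
Schmidt \cite{DS} obtained about $n/2$, and in Gel'fond's criterion
for polynomials of bounded degree they needed about $2n$ instead of
$n$. The improvements of these two results in \cite{PR} and \cite{P2}
concern terms of lower order. For cubic algebraic integers, the
prediction is even false \cite{R1}.

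Roy and Waldschmidt \cite{RW} initiated the study of the same
questions for $N$ points and $N$ conjugates of one algebraic number.
For distinct points, the predicted exponent is about $n/N$. Roy
\cite{R2} obtained the exponent $n/(4DN^2)$ when the points are the
coordinates of a point on a curve of degree $D$ defined over $\bQ$,
and $n/(4N)$ when they form an arithmetic or geometric progression
with rational difference or ratio. In the latter case he also proved a
transcendence criterion, again with a loss of a factor $4$. The small
value estimates of \cite{R3} treat progressions for polynomials of
growing degree $n$, with a loss of an arbitrarily small power of $n$.

We show here that, on long progressions, the prediction of the box
principle is correct. For a union of $s$ progressions of length $t$
contained in a field of transcendence degree one, we obtain the
exponent $(1-\eps)n/N$, where $N=st$, as soon as $t$ and $n/t$ are
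large. No Diophantine condition is imposed on the points, the degree
of the curve does not enter the exponent, and in the real case the
approximations may be taken to be algebraic integers. The
corresponding forms of Gel'fond's criterion hold with $1+\eps$ times
the exponent of the box principle. In all these statements the
constant $1$ is best possible.

The reason is a rigidity property which has no counterpart for a
single point. A polynomial may be unusually small at one point by
accident. We prove that it cannot be so along a progression: the
slightest gain over the box principle forces one of the starting
points to be abnormally close to an algebraic number of degree
$O(n/t)$. This holds at each large height and in any transcendence
degree. The length of the progressions is essential for the method,
and we obtain nothing new on Wirsing's original problem, where $N=1$.

\section{Main results and notation}
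\label{results}

Let $K$ be a number field of degree $d$ and let $w$ be a place of $K$.
As in \cite{R2}, the absolute value $|\ |_v$ at a place $v$ of local
degree $d_v$ extends the $(d_v/d)$-th power of the usual or $p$-adic
absolute value of $\bQ$, so that the product formula holds without
multiplicities. For a polynomial $P$, or a finite family of
polynomials, $\|P\|_v$ is the largest absolute value of a coefficient.
We omit the index $v$ when $v=w$. We write $E_n$ for the space of
polynomials of $K[T]$ of degree at most $n$. For non-zero $P$ over $K$
and for $z\in K_w$, we put
\[
 h(P)=\sum_v\log\|P\|_v
 \et
 \nu_z(P)=\max\Big\{0,\ \log\frac{\|P\|}{|P(z)|}\Big\}\in[0,\infty].
\]
Finally, $\rmH(\alpha)$ is the largest absolute value of a coefficient
of the minimal polynomial over $\bZ$ of an algebraic number $\alpha$.

We fix $A\in K[T]$ of degree one, none of whose iterates $A^i$ with
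$i\ge1$ is equal to $T$. The main examples are $T+\gamma$ with
$\gamma\neq0$, and $\gamma T$ with $\gamma\ne0$ not a root of unity.
We also fix $\theta_1,\dots,\theta_s\in K_w$ such that the points
$A^i(\theta_l)$ with $i\in\bZ$ and $1\le l\le s$ are all distinct, and
we consider the sets of $st$ points
\[
 Z_t=\{A^i(\theta_l)\,;\ 0\le i<t,\ 1\le l\le s\}.
\]
Throughout, $\eps$ is a real number with $0<\eps<1$.

\begin{theorem}
\label{thm:app}
Suppose that $\theta_1,\dots,\theta_s$ are transcendental over $K$ and
generate a field of transcendence degree one. Let $D$ be the degree of
the smallest projective curve defined over $K$ which contains
$(1:\theta_1:\dots:\theta_s)$. There is a constant $C_0$, depending
only on $\eps$, $s$ and $D$, with the following property. If
$t\ge C_0$ and $n\ge C_0t$, then infinitely many algebraic numbers
$\alpha$ of degree $n$ over $K$ have distinct conjugates
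$\alpha_z\in K_w$ over $K$, indexed by $z\in Z_t$, such that
\begin{equation}
\label{eq:app}
 \max_{z\in Z_t}|z-\alpha_z|\le\rmH(\alpha)^{-(1-\eps)n/(dst)}.
\end{equation}
When $K=\bQ$ and $K_w=\bR$, one may require $\alpha$ to be an
algebraic integer.
\end{theorem}

For the same points, Theorem 2.1 of \cite{R2} gives the exponent
$n/(4dDs^2t^2)$, and Theorem 2.2 of \cite{R2} gives $n/(4dt)$ when
$s=1$. At the end of \S\ref{deduction}, we show that $1-\eps$ cannot
be replaced by $1+\eps$, and that in transcendence degree two there
may be no exponent larger than $1$, whatever the degree $n$.

\begin{theorem}
\label{thm:crit}
Under the hypotheses of Theorem \ref{thm:app}, there are arbitrarily
large real numbers $H$ for which no non-zero $P\in E_n$ satisfies
\[
 h(P)\le H
 \et
 \max_{z\in Z_t}\frac{|P(z)|}{\|P\|}
   \le\exp\Big(-(1+\eps)\frac{nH}{st}\Big).
\]
\end{theorem}

If $(1+\eps)n$ is replaced by a number smaller than $n+1-st$, such a
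polynomial exists for every large $H$ (see Lemma \ref{lem:mink}). The
next result is the dual criterion.

\begin{theorem}
\label{thm:dual}
Let $A$ be $T+\gamma$ or $\gamma T$ as above, let $\theta\in K_w$, and
put $\xi_i=A^{i-1}(\theta)$. There is a constant $C_0$, depending only
on $\eps$, such that the following holds for $t\ge C_0$ and
$n\ge C_0t$. Suppose that, for every large $Y$, some non-zero
$Q\in E_n$ has $\|Q\|_v\le1$ for all $v\neq w$, and
\[
 \|Q\|\le Y,
 \qquad
 \max_{t<i\le n+1}|Q(\xi_i)|\le Y^{-(1+\eps)t/(n+1-t)}.
\]
Then $\theta$ is algebraic over $K$ of degree at most $C_0n/t$.
\end{theorem}

Theorem 2.3 of \cite{R2} requires the exponent $4t/(n+1-4t)$, and it
is observed there that no exponent below $t/(n+1-t)$ is admissible.

To state the inverse theorem, we say that an irreducible polynomial
$Q\in K[T]$ is \emph{$C$-exceptional} for $(n,t,H)$ if
\begin{equation}
\label{eq:exc}
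 \deg Q\le\frac{Cn}{t},
 \quad
 h(Q)\le\frac{CH}{t},
 \quad
 \max_{1\le l\le s}\nu_{\theta_l}(Q)\ge\frac{H\deg Q+n\,h(Q)}{C}.
\end{equation}
The last lower bound is at least $(t/C^2)\deg(Q)h(Q)$. So, for large
$t$, such a polynomial is far smaller at one of the $\theta_l$ than
its degree and height would suggest.

\begin{theorem}
\label{thm:inv}
There is a constant $C\ge1$, depending only on $\eps$ and $s$, with
the following property. Let $t\ge C$ and $n\ge Ct$, and let $H$ be
sufficiently large. If there is no $C$-exceptional polynomial for
$(n,t,H)$, then
\begin{itemize}
\item[(i)] no non-zero $P\in E_n$ satisfies $h(P)\le H$ and
 $\nu_z(P)\ge(1+\eps)nH/(st)$ for all $z\in Z_t$;
\item[(ii)] $E_n$ has a basis of polynomials $P$ satisfying
 $h(P)\le H$ and $\nu_z(P)\ge(1-\eps)nH/(st)$ for all $z\in Z_t$.
\end{itemize}
\end{theorem}

Exceptional polynomials are a true obstruction. If $s=1$ and if $Q$
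has $\deg Q\le n/t$, $h(Q)\le H/(2t)$ and
$\nu_{\theta_1}(Q)\ge3nH/t$, then the product of the $Q\circ A^{-i}$
with $0\le i<t$ violates (i). For most numbers this obstruction
disappears at all large heights.

\begin{corollary}
\label{cor}
Let $C$, $t$ and $n$ be as in Theorem \ref{thm:inv}. Then {\rm(i)} and
{\rm(ii)} hold for every large $H$ in each of the following cases.
\begin{itemize}
\item[(a)] There is a number $\omega\le t/(2C^2)$ such that, for each
 $l$ and each $k\ge1$, the difference
 $\nu_{\theta_l}(Q)-\omega k\,h(Q)$ is bounded above on
 $E_k\setminus\{0\}$.
\item[(b)] Each $\theta_l$ is algebraic over $K$, of degree larger
 than $Cn/t$ and at most $n/(2C)$. In this case the lower bound for
 $H$ is effectively computable.
\end{itemize}
\end{corollary}

For $K=\bQ$ and $K_w=\bR$, condition (a) holds for large $t$ whenever
the $\theta_l$ are $S$-numbers in Mahler's classification, as are $e$
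and almost all real numbers \cite[Ch.~3]{Bu}. No restriction on the
transcendence degree is then needed. Case (b) gives, for these
particular linear forms, an effective inequality whose exponent is
within a factor $1+O(\eps)$ of that of Schmidt's subspace theorem.

\begin{outline}
We collect some estimates in \S\ref{geom}. In \S\ref{deduction} we
derive all the other results from Theorem \ref{thm:inv}, by the method
of Davenport and Schmidt in the form given to it in \cite{R2}. The
lemmas of \S\ref{est} serve to recognize exceptional polynomials. They
use resultants and greatest common divisors of translates, as in
\cite[\S8]{R2} and \cite[\S\S3--4]{R3}. By themselves, these tools
need a polynomial which beats the box principle by a factor larger
than $2$.

The new step amplifies a gain of $1+\eps$ into such a factor. Suppose
that $P$ violates (i), and let $S$ be the space spanned by the
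multiples of small degree of its first translates. A determinant
argument, akin to the generalized resultants of \cite{P1,P2}, shows
that \emph{every} element of $S$ is small at some common point $z$,
whatever its height. On the other hand, $P$ satisfies linear
recurrences with polynomial coefficients. In \S\ref{constr} we
construct one of small height, and one whose leading coefficient $Q$
has both small degree and small height. In \S\ref{prop} we play them
against each other, by interpolation, to express the distant
translates of $P$ in terms of $S$. It follows that $P$ stays small far
beyond the given progression, unless $Q$ is very small somewhere on
the way. Either case produces an exceptional polynomial
(\S\ref{first}). Part (ii) is deduced from part (i) in \S\ref{last}.
The argument was suggested by Reider's use of Bogomolov instability on
algebraic surfaces \cite{Re}, but it needs nothing from that theory.
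\end{outline}

\begin{notation}
The constants implied by $O(1)$, $\ll$ and $\asymp$, as well as the
meaning of ``$H$ large'', depend only on $K$, $w$, $A$,
$\theta_1,\dots,\theta_s$, $\eps$, $n$ and $t$. They are effective
when the $\theta_l$ are algebraic. All degrees and indices below are
bounded in terms of these data, and a \emph{fixed} set is a finite
subset of $K_w$ which depends only on them. We write $[x]$ for the
integer part of $x$, and $F^{[j]}=F\circ A^j$ for $F\in K(T)$.

We use the following standard facts freely. For non-zero
$F,G\in K[T]$, we have $h(F)\ge0$ and $|F(z)|\ll\|F\|e^{-\nu_z(F)}$.
Gel'fond's inequality gives $\|FG\|\asymp\|F\|\,\|G\|$ and
\[
 h(FG)=h(F)+h(G)+O(1),
 \qquad
 \nu_z(FG)=\nu_z(F)+\nu_z(G)+O(1).
\]
At each place, $\|F^{[j]}\|_v\asymp\|F\|_v$, with equality outside a
finite set of places depending only on $A$. Hence
\[
 h(F^{[j]})=h(F)+O(1),
 \qquad
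 \nu_z(F^{[j]})=\nu_{A^j(z)}(F)+O(1).
\]
Lastly, Lagrange's interpolation formula shows that, in a fixed set,
\begin{equation}
\label{eq:lagrange}
 \nu_z(F)=O(1)\quad\text{for all but at most $\deg F$ points $z$.}
\end{equation}
\end{notation}

\section{Geometry of numbers and resultants}
\label{geom}

For a fixed set $Z$, a real number $u\ge0$ and a non-zero $P\in K[T]$,
we define
\[
 h_{Z,u}(P)=h(P)+\max_{z\in Z}\max\{0,\,u-\nu_z(P)\}.
\]
Thus $h_{Z,u}(P)\le H$ implies that $h(P)\le H$ and that
$\nu_z(P)\ge u-H$ on $Z$. Let $\cC_m(Z,u)$ be the adelic convex body
of $E_m$ defined by $\|P\|_v\le1$ at all places, together with
$|P(z)|\le e^{-u}$ for $z\in Z$ at the place $w$. Its dilations and
its successive minima $\lambda_1,\dots,\lambda_{m+1}$ are taken at the
Archimedean places, as in \cite[\S3]{R2}.

\begin{lemma}
\label{lem:mink}
Suppose that $|Z|\le m+1$. Then $E_m$ has a basis $P_0,\dots,P_m$ with
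\[
 h_{Z,u}(P_0)+\dots+h_{Z,u}(P_m)\le|Z|u+O(1).
\]
Moreover, if $h_{Z,u}\le H$ on some basis of $E_m$, then
$\lambda_{m+1}\ll e^H$.
\end{lemma}

\begin{proof}
The adelic form of Minkowski's second theorem \cite{Mc},
\cite[Thm.~3]{BV} states that $(\lambda_1\cdots\lambda_{m+1})^d$ times
the volume of the body is at most $2^{d(m+1)}$. This volume is
$\gg e^{-d|Z|u}$, so $\sum\log\lambda_k\le|Z|u+O(1)$. We also have
\[
 h_{Z,u}(P)=\sum_{v\ne w}\log\|P\|_v
  +\log\max\Big\{\|P\|,\ e^u\max_{z\in Z}|P(z)|\Big\}+O(1).
\]
Hence $h_{Z,u}\le\log\lambda+O(1)$ on the non-zero points of
$\lambda\cC_m(Z,u)$, which proves the first assertion. The same
theorem applied to the line $KP$ shows that a non-zero multiple of $P$
lies in $\lambda\cC_m(Z,u)$ with $\log\lambda=h_{Z,u}(P)+O(1)$. This
proves the second.
\end{proof}

\begin{lemma}
\label{lem:det}
Let $Z$ be a fixed set with $|Z|\le m+1$, and let $G_0,\dots,G_m$ be a
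basis of $E_m$. Suppose that $\nu_z(G_k)\ge u_z-\eta_k$ for all
$z\in Z$ and all $k$, where the $u_z$ and $\eta_k$ are non-negative
real numbers. Then
\[
 \sum_{z\in Z}u_z\le\sum_{k=0}^m\big(h(G_k)+\eta_k\big)+O(1).
\]
\end{lemma}

\begin{proof}
Adding points with $u_z=0$, we may assume that $|Z|=m+1$. Let
$\Delta\in K^\times$ be the determinant of the coefficients of the
$G_k$. It differs from $\det(G_k(z))$ by a fixed Vandermonde factor,
so that
$|\Delta|\ll\exp(\sum\eta_k-\sum u_z)\prod\|G_k\|$.
We bound $|\Delta|_v$ trivially at the other places and apply the
product formula.
\end{proof}

The next estimates are well known (compare with \cite[\S3]{R3}).

\begin{lemma}
\label{lem:res}
Let $Z$ be a fixed set.
\begin{itemize}
\item[(a)] If $F,G\in K[T]$ are non-zero and relatively prime, then
\[
 \sum_{z\in Z}\min\{\nu_z(F),\nu_z(G)\}
 \le\deg(F)h(G)+\deg(G)h(F)+O(1).
\]
\item[(b)] If $F_1,\dots,F_r\in E_n$ are non-zero and have no common
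factor, then
\[
 \sum_{z\in Z}\min_k\nu_z(F_k)\le2n\max_kh(F_k)+O(1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:lagrange}, we may assume that $|Z|\le\deg F$ in (a) and
that $|Z|\le n$ in (b). For (a), apply Lemma \ref{lem:det} to the
basis formed by the $T^iF$ with $i<\deg G$ and the $T^iG$ with
$i<\deg F$. For (b), choose a linear combination $G$ of the $F_k$
which is prime to $F_1$. Each element of $E_{2n-1}$ can be written as
$UF_1+VG$ with $\deg V<n$. So the products $T^iF_k$ of degree less
than $2n$ span $E_{2n-1}$, and we apply Lemma \ref{lem:det} to a basis
chosen among them.
\end{proof}

\section{Deduction of the results from the inverse theorem}
\label{deduction}

We use Gel'fond's criterion for curves \cite[Thm.~A.1]{R2} in the
following form. Let $\theta_1,\dots,\theta_s$ and $D$ be as in Theorem
\ref{thm:app}, and let $k\ge1$ be an integer. There is a constant $c$
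such that, for arbitrarily large $y$, no non-zero $Q\in E_k$ satisfies
\begin{equation}
\label{eq:gelfond}
 h(Q)\le y
 \et
 \max_l\nu_{\theta_l}(Q)\ge D\big(k\,h(Q)+y\deg Q\big)+c.
\end{equation}
(Apply the cited theorem to the forms $x_0^{\deg Q}Q(x_l/x_0)$.) When
$s=1$, this holds with $D=1$ as soon as $\theta_1$ is not algebraic
over $K$ of degree at most $k$, by \cite[Thm.~4.2]{RW}.

\begin{lemma}
\label{lem:scales}
Let $C\ge1$ and $n\ge t\ge2DC^2$. Suppose either that the $\theta_l$
are as in Theorem \ref{thm:app}, or that $s=D=1$ and $\theta_1$ is not
algebraic over $K$ of degree at most $Cn/t$. Then, for arbitrarily
large $H$, there is no $C$-exceptional polynomial for $(n,t,H)$.
\end{lemma}

\begin{proof}
Put $k=[Cn/t]$ and $y=CH/t$. If $Q$ is $C$-exceptional and
$W=H\deg Q+n\,h(Q)$, then $D(k\,h(Q)+y\deg Q)\le DCW/t\le W/(2C)$.
Since $W\ge H$, the polynomial $Q$ satisfies \eqref{eq:gelfond} when
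$H$ is large.
\end{proof}

\subsection{Proof of Theorems \ref{thm:app} and \ref{thm:crit}}
If $C_0$ is large enough, Lemma \ref{lem:scales} and Theorem
\ref{thm:inv} provide arbitrarily large $H$ for which (i) and (ii)
hold with $\eps/2$ in place of $\eps$. Part (i) gives Theorem
\ref{thm:crit}.

Put $u=(1-\eps/2)nH/(st)$. By (ii) and Lemma \ref{lem:mink}, the last
minimum $\lambda$ of $\cC_n(Z_t,u)$ is $\ll e^H$. Proposition 4.1 of
\cite{R2}, with $X=1$ and $Y=e^u$, yields an irreducible $P\in K[T]$
of degree $n$ with $h(P)\le\log\lambda+O(1)$ which has, for each
$z\in Z_t$, a root $\alpha_z\in K_w$ with $|z-\alpha_z|\ll e^{-u}$.
A root $\alpha$ of $P$ has $\rmH(\alpha)\ll e^{dh(P)}\ll e^{dH}$. For
large $H$, the $\alpha_z$ are therefore distinct and satisfy
\eqref{eq:app}. As the points $z$ are transcendental and $u$ is
unbounded, we get infinitely many $\alpha$.

Now let $K=\bQ$ and $K_w=\bR$. We use (ii) in degree $n-1$, with
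$u=(1-\eps/2)(n-1)H/(st)$. Let $\cK$ be the convex set of real
polynomials $F$ of degree less than $n$ with $\|F\|\le e^H$ and
$|F(z)|\le e^{H-u}$ on $Z_t$. It contains $n$ linearly independent
elements of $\bZ[T]$. Hence each monic real polynomial of degree $n$
differs by an element of $2n\cK$ from some monic $P\in\bZ[T]$
congruent to $T^n+2$ modulo $4$. Such a $P$ is irreducible. We apply
this to
\[
 (T^{n-st}+c\,e^H)\prod_{z\in Z_t}(T-z),
\]
where $c$ is a large constant. Then $\|P\|\ll e^H$,
$|P(z)|\ll e^{H-u}$ and $|P'(z)|\ge e^H$ for each $z\in Z_t$. So $P$
changes sign within $O(e^{-u})$ of each $z$, and we conclude as
before. \qed

\subsection{Proof of Theorem \ref{thm:dual}}
Suppose that the conclusion fails. Then the $\xi_i$ are distinct. If
$C_0$ is large enough, there are arbitrarily large $H$ for which (ii)
holds with $s=1$, $\theta_1=\theta$, and $\eps/4$ in place of $\eps$.
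Put $u=(1-\eps/4)nH/t$ and $Y=e^{u-2H}$, and let $Q$ be the polynomial
attached to $Y$. Assuming $C_0\ge24/\eps$, we have
$\log Y\ge(1-\eps/3)nH/t$, and so
$|Q(\xi_j)|\le e^{-(1+\eps/3)H}$ for $j>t$.

By Proposition 5.1 of \cite{R2} and the first formula in the proof of
its Proposition 5.2, there is a non-degenerate $K$-bilinear form
$g\colon E_n\times E_n\to K$ such that
\[
 g(P,Q)=\sum_{1\le i\le j\le n+1}c_{ij}P(\xi_i)Q(\xi_j)
\]
with constants $c_{ij}\in K_w$. In each term we have $i\le t$ or
$j>t$. So, for $P$ in the basis given by (ii),
\[
 \prod_v|g(P,Q)|_v\ll e^H\big(e^{-u}Y+e^{-(1+\eps/3)H}\big)
 \ll e^{-\eps H/3}.
\]
For large $H$, the product formula gives $g(P,Q)=0$ on this basis.
Thus $Q=0$, a contradiction. \qed

\subsection{Proof of Corollary \ref{cor}}
In both cases, each irreducible $Q$ of degree at most $Cn/t$ satisfies
$\nu_{\theta_l}(Q)\le n\,h(Q)/(2C)+O(1)$. In case (b), this follows
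from Lemma \ref{lem:res} (a) applied to $Q$ and the minimal polynomial
of $\theta_l$. For large $H$, it is incompatible with \eqref{eq:exc}.
\qed

\begin{remark}
Take $K=\bQ$, $K_w=\bR$, $A=T+1$ and $\theta_l=l\theta$, where
$\theta$ is an $S$-number, and let $t$ and $n/t$ be large. If $\alpha$
satisfies \eqref{eq:app} with $1+2\eps$ in place of $1-\eps$, then its
minimal polynomial $P$ has $\nu_z(P)\ge(1+2\eps)n\,h(P)/(st)-O(1)$ on
$Z_t$. By Corollary \ref{cor} (a), this happens for only finitely many
$\alpha$. So the constant $1$ in Theorem \ref{thm:app} is optimal.
\end{remark}

\begin{remark}
The hypothesis on the transcendence degree cannot be dropped (compare
with \cite[Prop.~10.2]{RW}). For $l=1,2$, let $\theta_l$ be the sum of
the $2^{-j!}$ with $j\ge1$ and $j\equiv l\bmod2$. Suppose that
$\alpha$ has degree $n\ge2$ and large height $X=\rmH(\alpha)$, and
that each $\theta_l$ is within $X^{-1-\eps}$ of a conjugate of
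$\alpha$. Choose $j$ with $2^{(j+1)!}\le X^4<2^{(j+2)!}$. One of the
$\theta_l$ is within $2X^{-4}$ of a rational number $\rho$ with
denominator $2^{j!}=X^{o(1)}$. The minimal polynomial $P$ of $\alpha$
then satisfies $X^{-o(1)}\le|P(\rho)|\ll X^{-\eps}$, which is
impossible.
\end{remark}

\section{Degree and height estimates}
\label{est}

The rest of the paper is devoted to the proof of Theorem
\ref{thm:inv}. Let $F\in K[T]$ be irreducible. If $F$ and $F^{[k]}$
are proportional for some $k\neq0$, then a non-trivial iterate of $A$
fixes a root of $F$, and so this root is the fixed point of $A$. We
call such an $F$ \emph{trivial}. It has degree $1$, and it satisfies
$h(F)=O(1)$ and $\nu_z(F)=O(1)$ at the points $z=A^i(\theta_l)$ under
consideration.

\begin{lemma}
\label{lem:gcd}
Let $1\le r\le n$ and let $G\in E_n$ be non-zero. An irreducible
common factor $F$ of $G,G^{[1]},\dots,G^{[r-1]}$ satisfies
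$\deg F\le n/r$ and $h(F)\le h(G)/r+O(1)$.
\end{lemma}

\begin{proof}
This is clear if $F$ is trivial. Otherwise the $F^{[-j]}$ with
$0\le j<r$ are pairwise relatively prime, so their product divides
$G$.
\end{proof}

\begin{lemma}
\label{lem:conc}
Let $M\ge1$, let $R\le Mt$ be a positive integer, and let $H$ be
large. Suppose that $G\in E_n$ is non-constant, that each of its
irreducible factors $F$ has $\deg F\le Mn/t$ and $h(F)\le MH/t$, and
that
\[
 \sum_{z\in Z_R}\nu_z(G)\ge\frac{H\deg G+n\,h(G)}{M}.
\]
Then there is a $C$-exceptional polynomial for $(n,t,H)$, where $C$
depends only on $M$ and $s$.
\end{lemma}

\begin{proof}
Both sides of the inequality are additive in $G$, up to $O(1)$. So
there are an irreducible factor $F$ of $G$ and an index $l$ such that
the numbers $a_i=\nu_{A^i(\theta_l)}(F)$ satisfy
\[
 \sum_{0\le i<R}a_i\ge\frac{W}{2Ms},
 \qquad\text{where } W=H\deg F+n\,h(F)\ge H.
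\]
In particular $F$ is not trivial. Applying Lemma \ref{lem:res} (a) to
$F$ and $F^{[k]}$ for $1\le k<R$, and adding, we get
\[
 \sum_{0\le i<j<R}\min\{a_i,a_j\}
 \le2R\deg(F)h(F)+O(1)\le3M^2W.
\]
If $a_0^*\ge a_1^*\ge\cdots$ are the $a_i$ in decreasing order, the
left hand side is $\sum_{j\ge1}ja_j^*$. Hence
$\sum a_i\le ka_0^*+3M^2W/k$ for each integer $k\ge1$. The choice
$k=[12M^3s]+1$ gives $a_0^*\ge W/(4Msk)$. If $a_0^*=a_i$, then
$F^{[i]}$ is $C$-exceptional with $C=5Msk$.
\end{proof}

\section{Construction of two recurrences}
\label{constr}

In this section and the next, $q$, $t$ and $n$ are integers with
$q\ge10$ and $n\ge t\ge4q^2$, and $P$ is a non-zero element of $E_n$
with $h(P)\le H$, where $H$ is large. We put $x=[n/q]$, so that
$q(x+1)>n$.

Let $\cR=K(T)[\tau]$ be the ring of difference operators, with the
rule $\tau f=f^{[1]}\tau$. An operator $\cU=\sum a_j\tau^j$ acts by
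$\cU(P)=\sum a_jP^{[j]}$. Its \emph{order} is its degree in $\tau$.
When the $a_j$ are polynomials, $\|\cU\|_v$ and $h(\cU)$ refer to the
family of the $a_j$. By a \emph{relation} we mean a non-zero operator
which annihilates $P$ and whose coefficients lie in $E_x$. If $\cU$ is
a relation, so is $\tau\cU$. We denote by $V_r$ the left $K(T)$-vector
space spanned by the relations of order at most $r$.

\begin{lemma}
\label{lem:stable}
There are an integer $r$ with $t/(2q)\le r\le t/q$ and a non-zero
operator $\cL\in V_{r-1}$ such that $V_r\subseteq\cR\cL$, and such
that $V_{r-1}$ contains all elements of $\cR\cL$ of order less than
$r$.
\end{lemma}

\begin{proof}
Since $(q+1)(x+1)>\dim E_{n+x}$, there is a relation of order at most
$q$. Multiplying it by powers of $\tau$, we get a relation of order
exactly $r$ for each $r\ge q$. So, for $r\ge q$, the integers
$r+1-\dim V_r$ form a non-increasing sequence in $\{0,\dots,q\}$. The
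interval $[t/(2q),t/q]$ contains at least $q+2$ integers, all larger
than $q$. It therefore contains two integers $r-1$ and $r$ with
$\dim V_r=\dim V_{r-1}+1$. Then $V_{r-1}$ consists of all elements of
$V_r$ of order less than $r$.

Let $\cL$ be a non-zero element of $V_{r-1}$ of smallest order $k$.
Since $\tau V_{r-1}\subseteq V_r$, we find by induction that
$\tau^j\cL\in V_r$ for $0\le j\le r-k$. So $V_r$ contains each element
of $\cR\cL$ of order at most $r$. Euclidean division by $\cL$ and the
minimality of $k$ show that it contains no other.
\end{proof}

We fix such $r$ and $\cL$. Every element of $\cR\cL$ annihilates $P$.

\begin{lemma}
\label{lem:two}
The ideal $\cR\cL$ contains operators $\cB$ and $\cB'$ of order $r$,
with coefficients in $E_{2x}$, such that $h(\cB)\le5q^2H/t$ and such
that the leading coefficient $Q$ of $\cB'$ satisfies
\[
 \deg Q\le2qn/t
 \et
 h(Q)\le5q^2H/t+O(1).
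\]
\end{lemma}

\begin{proof}
The relations of order at most $r$ are the non-zero solutions of a
system of $n+x+1\le(q+1)(x+1)$ linear equations in $(r+1)(x+1)$
unknowns, each of logarithmic height at most $H+O(1)$. As $r\ge2q$,
Siegel's lemma \cite{BV} provides a solution of logarithmic height at
most
\[
 \frac{q+1}{r-q}H+O(1)\le\frac{4q(q+1)}{t}H+O(1).
\]
We multiply it by a power of $\tau$ to obtain a relation $\cB$ of
order $r$. Let $b$ be its leading coefficient.

Put $x'=[n/r]\le x$. Since $(r+1)(x'+1)>\dim E_{n+x'}$, there is in
the same way a relation $\cB''$ of order $r$ with coefficients in
$E_{x'}$. Let $a$ be its leading coefficient. Write
$Q=\gcd(a,b)=f_1a+f_2b$ with $f_1,f_2\in E_x$, and put
$\cB'=f_1\cB''+f_2\cB$. Then $\deg Q\le\deg a\le n/r$ and
$h(Q)\le h(b)+O(1)\le h(\cB)+O(1)$. Finally, $\cB$ and $\cB'$ belong
to $V_r\subseteq\cR\cL$.
\end{proof}

\section{Propagation of small values}
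\label{prop}

We keep the above notation and consider the $K$-vector space
\[
 S=E_xP+E_xP^{[1]}+\dots+E_xP^{[r-1]}.
\]
The following proposition is the heart of the proof. Its point is that
the estimate involves only the leading coefficient of $\cB'$ and the
height of $\cB$, although we control neither the height of $\cB'$ nor
the small values of the leading coefficient of $\cB$.

\begin{proposition}
\label{prop:main}
Let $z\in Z_t$ and $\sigma>0$. Suppose that $\nu_z(G)\ge\sigma$ for
each non-zero $G\in S$. Then, for $m=1,\dots,n$, we have
\[
 \nu_z\big(P^{[r+m-1]}\big)+\sum_{k=0}^{m-1}\nu_z\big(Q^{[k]}\big)
 \ge\sigma-m\,h(\cB)-O(1).
\]
\end{proposition}

\begin{proof}
Write $\cB=b\tau^r-\sum_{j<r}b_j\tau^j$, and put
\[
 \beta_m=\prod_{k=0}^{m-1}b^{[k]}
 \et
 \Pi=\prod_{k=0}^{m-1}Q^{[k]}.
\]
We claim that, for $0\le j<r+m$, the operator $\beta_m\tau^j$ is
congruent modulo $\cR\cL$ to an operator of order less than $r$, with
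polynomial coefficients of bounded degree, and with norm
$\ll\|\cB\|^m$. This is clear for $m=0$. To pass from $m$ to $m+1$, we
multiply the known congruences by $b^{[m]}$, and we treat the new
index $j=r+m$ by multiplying
$b^{[m]}\tau^{r+m}\equiv\sum_{j<r}b_j^{[m]}\tau^{j+m}$ by $\beta_m$.

The same argument applies to $\cB'$. So there are operators $\cW$ and
$\cU$ of order less than $r$, with polynomial coefficients of bounded
degree, such that
\[
 \beta_m\tau^{r+m-1}\equiv\cW,
 \qquad
 \Pi\,\tau^{r+m-1}\equiv\cU,
 \qquad
 \|\cW\|\ll\|\cB\|^m.
\]
The operator $\cU-(\Pi/\beta_m)\cW$ lies in $\cR\cL$ and has order
less than $r$. By Lemma \ref{lem:stable}, it belongs to $V_{r-1}$.
Choose a basis $\cB_1,\dots,\cB_p$ of $V_{r-1}$ made of relations, and
write
\begin{equation}
\label{eq:decomp}
 \cU=\frac{\Pi}{\beta_m}\,\cW+\sum_{i=1}^pf_i\cB_i
 \qquad\text{with } f_i\in K(T).
\end{equation}
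Let $\Delta\in E_{rx}$ be a non-zero minor of order $p$ of the matrix
of coefficients of the $\cB_i$. By Cramer's rule, each
$\Delta\beta_mf_i$ is a polynomial.

Let $N$ be a bounded integer larger than the degrees of the
coefficients of $\cU$. By \eqref{eq:lagrange}, we can choose $N$
distinct positive integers $y_1,\dots,y_N$, of size $O(1)$, with
\[
 \Delta(y_k)\neq0
 \et
 |\beta_m(y_k)|\gg\|\beta_m\|\gg\|b\|^m
 \qquad(1\le k\le N).
\]
At these points, the coefficients of $(\Pi/\beta_m)\cW$ have absolute
value $\ll\Lambda$, where
\[
 \Lambda=\|\Pi\|\big(\|\cB\|/\|b\|\big)^m\ge\|\Pi\|.
\]
Replace each of these coefficients, and each $f_i$, by the polynomial
of $E_{N-1}$ which takes the same values at $y_1,\dots,y_N$. This
gives an operator $\widetilde\cW$ with $\|\widetilde\cW\|\ll\Lambda$,
and polynomials $\tilde f_i$. By \eqref{eq:decomp}, the coefficients
of $\cU-\widetilde\cW-\sum\tilde f_i\cB_i$ vanish at all the $y_k$.
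Their degrees are less than $N+x$. Hence, with
$\Omega=\prod_k(T-y_k)$, we have
\[
 \cU=\widetilde\cW+\sum_{i=1}^p\tilde f_i\cB_i+\Omega\,\cU_1,
\]
where $\cU_1$ has order less than $r$ and coefficients in $E_x$.
Applying both sides to $P$, we obtain
\begin{equation}
\label{eq:key}
 \Pi\,P^{[r+m-1]}=\widetilde\cW(P)+\Omega\,G
 \qquad\text{with } G=\cU_1(P)\in S.
\end{equation}

We have no bound for $\cU_1$, but we need none. The first two
polynomials in \eqref{eq:key} have norm $\ll\Lambda\|P\|$, and
therefore $\|G\|\ll\Lambda\|P\|$. The hypothesis applies to $G$ and to
$P,\dots,P^{[r-1]}$, which all lie in $S$. Evaluating \eqref{eq:key}
at $z$, we thus find
\[
 \big|\Pi(z)P^{[r+m-1]}(z)\big|
 \ll e^{-\sigma}\Lambda\|P\|
 =e^{-\sigma}\big(\|\cB\|/\|b\|\big)^m\|\Pi\|\,\|P\|.
\]
The conclusion follows because
\[
 \log\frac{\|\cB\|}{\|b\|}
 \le\sum_v\log\frac{\|\cB\|_v}{\|b\|_v}=h(\cB)-h(b)\le h(\cB).
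 \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:inv} (i)}
\label{first}

Let $q$ be the least integer with $q\ge10/\eps$, and assume that
\[
 t\ge4q^2
 \et
 n\ge15q^4s^2t.
\]
Put $U=nH/(st)$, $u=(1+10/q)U$ and $\sigma=4U/q$. Suppose that $H$ is
large and that some non-zero $P\in E_n$ has $h(P)\le H$ and
$\nu_z(P)\ge u$ on $Z_t$. We have to produce a $C$-exceptional
polynomial, with $C$ depending only on $q$ and $s$. Let $x$, $r$,
$\cB$, $Q$ and $S$ be attached to $P$ as in
\S\S\ref{constr}--\ref{prop}.

\begin{lemma}
\label{lem:base}
There is a point $z\in Z_t$ such that $\nu_z(G)\ge\sigma$ for each
non-zero $G\in S$.
\end{lemma}

\begin{proof}
Put $Z=Z_{t-r}$. Suppose on the contrary that, for each $z\in Z$, some
non-zero $F_z\in S$ has $\nu_z(F_z)<\sigma$. Choose a basis
$G_1,\dots,G_\rho$ of $S'=\sum_{j<r}E_{2x}P^{[j]}$ among the products
$T^iP^{[j]}$. Then
\[
 \rho\le n+2x+1\le(1+3/q)n,
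\]
and each $G_k$ satisfies $h(G_k)\le H+O(1)$ and
$\nu_z(G_k)\ge u-O(1)$ on $Z$. Since $|Z|\le st\le x$, the polynomials
\[
 L_z=\frac{F_z}{F_z(z)}\prod_{y\in Z,\ y\neq z}\frac{T-y}{z-y}
 \qquad(z\in Z)
\]
belong to $K_w\otimes S'$. Each $L_z$ has norm $\ll e^\sigma$, takes
the value $1$ at $z$, and vanishes at the other points of $Z$. In
particular, the elements of $K_w\otimes S'$ which vanish on $Z$ form a
subspace of dimension $\rho-|Z|$.

Write $G_k=G_k'+G_k''$ with $G_k''=\sum_zG_k(z)L_z$. Then $G_k'$ lies
in that subspace, and we have $\|G_k''\|\ll e^{\sigma-u}\|G_k\|$ and
$\|G_k'\|\ll\|G_k\|$. When $G_1\wedge\dots\wedge G_\rho$ is expanded
accordingly, each non-zero term contains at least $|Z|$ of the
factors $G_k''$. Hence
\[
 \|G_1\wedge\dots\wedge G_\rho\|
 \ll e^{-|Z|(u-\sigma)}\|G_1\|\cdots\|G_\rho\|.
\]
The product formula, applied to a non-zero coordinate of this exterior
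product, gives $|Z|(u-\sigma)\le\rho H+O(1)$. Therefore
\[
 (1-1/q)(1+6/q)\,nH\le(1+3/q)\,nH+O(1),
\]
which is false for large $H$.
\end{proof}

Fix such a point $z$ and put $m_0=(2qs+1)t\le n$. We have
\[
 m_0\,h(\cB)\le15q^3sH\le U/q.
\]
By Proposition \ref{prop:main}, we are in one of the following two
cases.

\medskip\noindent
\emph{Case 1: $\sum_{k<m_0}\nu_z(Q^{[k]})\ge U/q$.}
Then $Q$ is not constant, and the sum of the $\nu_y(Q)$ over
$y\in Z_{t+m_0}$ is at least $U/q-O(1)$. By Lemma \ref{lem:two}, we
have $H\deg Q+n\,h(Q)\le6q^2sU$, and each irreducible factor $F$ of
$Q$ has $\deg F\le2qn/t$ and $h(F)\le6q^2H/t$. So Lemma \ref{lem:conc}
applies to $Q$ with $M=7q^3s$.

\medskip\noindent
\emph{Case 2: $\nu_z(P^{[r+m-1]})\ge2U/q-O(1)$ for $m=1,\dots,m_0$.}
Let $G$ be the greatest common divisor of $P,P^{[1]},\dots,P^{[t-1]}$,
and let
\[
 Z'=\{A^{r+k}(z)\,;\ 0\le k<2qst\}\subseteq Z_{t+m_0}.
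\]
For $y\in Z'$ and $0\le j<t$, we have $\nu_y(P^{[j]})\ge2U/q-O(1)$.
The quotients $P^{[j]}/G$ have no common factor, and their logarithmic
heights are at most $H+O(1)$. By Lemma \ref{lem:res} (b),
\[
 \sum_{y\in Z'}\nu_y(G)\ge2qst\,\frac{2U}{q}-2nH-O(1)=2nH-O(1).
\]
In particular $G$ is not constant. We also have
$H\deg G+n\,h(G)\le2nH+O(1)$. By Lemma \ref{lem:gcd}, each irreducible
factor $F$ of $G$ has $\deg F\le n/t$ and $h(F)\le H/t+O(1)$. So Lemma
\ref{lem:conc} applies to $G$, again with $M=7q^3s$.

\medskip
In both cases we get an exceptional polynomial, as required. \qed

\section{Proof of Theorem \ref{thm:inv} (ii)}
\label{last}

Put $\delta=\eps/20$, and let $C_1$ be the constant given by part (i)
when $\eps$ is replaced by $\delta^2/2$. We take
$C\ge\max\{2C_1,\,4s/\delta^2\}$, and at least as large as the
constant of Lemma \ref{lem:conc} for $M=1/\delta$. Suppose that
$t\ge C$, that $n\ge Ct$, that $H$ is large, and that there is no
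$C$-exceptional polynomial for $(n,t,H)$. Define
\[
 u=(1-6\delta)\frac{nH}{st}
 \et
 h_u=h_{Z_t,u}.
\]
Since $u-H\ge(1-\eps)nH/(st)$, it suffices to show that $E_n$ is
spanned by polynomials $P$ with $h_u(P)\le H$.

Let $\kappa=n\max_{z\in Z_t}\log\max\{1,|z|\}$, so that
$h_u(T^jP)\le h_u(P)+\kappa$ for $0\le j\le n$. For $m\le n$, put
$H_m=H-(n-m)\kappa=H+O(1)$. Let $S_m$ be the subspace of $E_m$ spanned
by the non-zero $P\in E_m$ with $h_u(P)\le H_m$, and let $c_m$ be its
codimension. We want to prove that $c_n=0$. By construction,
\begin{equation}
\label{eq:growth}
 S_m+TS_m\subseteq S_{m+1}\qquad(m<n).
\end{equation}

\begin{lemma}
\label{lem:codim}
For $n_0=n-[\delta n]$, we have $c_{n_0}\le\delta n/4$.
\end{lemma}

\begin{proof}
Define $H'$ by $stu=n_0(H'+\delta^2H)$. Then
$H/2\le H'\le(1-5\delta)H$. Suppose that some non-zero $P\in E_{n_0}$
has $h_u(P)\le H'$. Then $h(P)\le H'$ and, as $n_0\ge2st/\delta^2$,
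\[
 \nu_z(P)\ge u-H\ge\Big(1+\frac{\delta^2}{2}\Big)\frac{n_0H'}{st}
 \qquad(z\in Z_t).
\]
Part (i) gives a $C_1$-exceptional polynomial for $(n_0,t,H')$. It is
$2C_1$-exceptional for $(n,t,H)$, against our hypothesis.

So $h_u>H'$ on all elements of the basis of $E_{n_0}$ given by Lemma
\ref{lem:mink}. At least $c_{n_0}$ of them lie outside $S_{n_0}$, and
these have $h_u>H_{n_0}$. Therefore
\[
 (n_0+1)H'+5\delta H\,c_{n_0}\le stu+O(1)=n_0(H'+\delta^2H)+O(1),
\]
and the conclusion follows.
\end{proof}

\begin{lemma}
\label{lem:ideal}
There are an integer $m$ with $n_0\le m<n$ and a polynomial $G$ of
degree $c=c_m$ such that $S_m=G\,E_{m-c}$ and
$c_n\le c\le\delta n/4$.
\end{lemma}

\begin{proof}
Since $S_{n_0}\neq0$, the inclusions \eqref{eq:growth} show that $c_m$
is non-increasing for $n_0\le m\le n$. As $c_{n_0}<n-n_0$, there is an
$m$ with $n_0\le m<n$ and $c_m=c_{m+1}$. Then $S_{m+1}=S_m+TS_m$, and
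this space has dimension $\dim S_m+1$. By the choice of $\kappa$, it
contains a polynomial of degree $m+1$. So $S_m=S_{m+1}\cap E_m$.

Let $G$ be a non-zero element of $S_m$ of smallest degree. By
induction, $T^jG\in S_m$ for $0\le j\le m-\deg G$. Euclidean division
by $G$ then shows that $S_m=G\,E_{m-\deg G}$, and so $\deg G=c_m$.
\end{proof}

It remains to show that $c=0$. Suppose that $c\ge1$. Choose
successively $P_0,\dots,P_m\in E_m$, each with $h_u$ minimal among the
polynomials outside the span of the preceding ones. This is possible
by Northcott's theorem, since $h_u\ge h$. Such a basis minimizes the
sum of the values of $h_u$, so this sum is at most $stu+O(1)$ by Lemma
\ref{lem:mink}. Its first $m-c+1$ elements span $S_m$, and the other
$c$ have $h_u>H_m$. Thus
\[
 \sum_{k=0}^{m-c}h_u(P_k)\le stu-cH+O(1).
\]
For $k\le m-c$, write $P_k=GF_k$ and $\eta_k=h_u(P_k)-h(P_k)$. For
$z\in Z_t$, put $u_z=\max\{0,u-\nu_z(G)\}$. The $F_k$ form a basis of
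$E_{m-c}$, and $\nu_z(F_k)\ge u_z-\eta_k-O(1)$. Lemma \ref{lem:det}
gives
\begin{align*}
 stu-\sum_{z\in Z_t}\nu_z(G)
 \le\sum_{z\in Z_t}u_z
 &\le\sum_{k=0}^{m-c}\big(h_u(P_k)-h(G)\big)+O(1)\\
 &\le stu-cH-(m-c+1)h(G)+O(1).
\end{align*}
Since $m-c+1\ge n/2$ and $H$ is large, we deduce that
\begin{equation}
\label{eq:G}
 \sum_{z\in Z_t}\nu_z(G)\ge\frac{H\deg G+n\,h(G)}{2}.
\end{equation}

Finally, choose an integer $r$ with $\delta t\le r\le2\delta t$. Lemma
\ref{lem:mink}, applied to the longer progressions $Z_{t+r}$, provides
a non-zero $P\in E_m$ with
\[
 h_{Z_{t+r},u}(P)\le\frac{s(t+r)u}{m+1}+O(1)
 \le(1+2\delta)(1-5\delta)H+O(1).
\]
For $0\le j<r$, we therefore have
$h_u(P^{[j]})\le(1-3\delta)H+O(1)\le H_m$. So these $r$ polynomials
lie in $S_m$, and $G$ divides all of them. By Lemma \ref{lem:gcd},
each irreducible factor $F$ of $G$ has $\deg F\le n/(\delta t)$ and
$h(F)\le H/(\delta t)$. In view of \eqref{eq:G}, Lemma \ref{lem:conc}
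applies with $M=1/\delta$ and $R=t$. It yields a $C$-exceptional
polynomial, against our hypothesis. Hence $c=0$, so $c_n=0$, and the
proof of Theorem \ref{thm:inv} is complete. \qed

\begin{thebibliography}{RW}

\bibitem[BV]{BV}
E.~Bombieri and J.~Vaaler, On Siegel's lemma,
\emph{Invent. Math.} \textbf{73} (1983), 11--32.

\bibitem[Bu]{Bu}
Y.~Bugeaud, \emph{Approximation by algebraic numbers},
Cambridge Tracts in Math. 160, Cambridge Univ. Press, 2004.

\bibitem[DS]{DS}
H.~Davenport and W.~M.~Schmidt, Approximation to real numbers by
algebraic integers, \emph{Acta Arith.} \textbf{15} (1969), 393--416.

\bibitem[Mc]{Mc}
R.~B.~McFeat, Geometry of numbers in adele spaces,
\emph{Dissertationes Math.} \textbf{88} (1971).

\bibitem[P1]{P1}
A.~Po\"els, On approximation to a real number by algebraic numbers of
bounded degree, arXiv:2405.08341.

\bibitem[P2]{P2}
A.~Po\"els, On uniform polynomial approximation, arXiv:2405.07219.

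\bibitem[PR]{PR}
A.~Po\"els and D.~Roy, Simultaneous rational approximation to
successive powers of a real number, arXiv:2109.14141.

\bibitem[Re]{Re}
I.~Reider, Vector bundles of rank 2 and linear systems on algebraic
surfaces, \emph{Ann. of Math.} \textbf{127} (1988), 309--316.

\bibitem[R1]{R1}
D.~Roy, Approximation to real numbers by cubic algebraic integers II,
\emph{Ann. of Math.} \textbf{158} (2003), 1081--1087.

\bibitem[R2]{R2}
D.~Roy, Simultaneous approximation by conjugate algebraic numbers in
fields of transcendence degree one, \emph{Int. J. Number Theory}
\textbf{1} (2005), 357--382; arXiv:math/0404268.

\bibitem[R3]{R3}
D.~Roy, Small value estimates for the additive group,
arXiv:0708.2307.

\bibitem[RW]{RW}
D.~Roy and M.~Waldschmidt, Diophantine approximation by conjugate
algebraic integers, \emph{Compositio Math.} \textbf{140} (2004),
593--612; arXiv:math/0207102.

\bibitem[Wi]{Wi}
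E.~Wirsing, Approximation mit algebraischen Zahlen beschr\"ankten
Grades, \emph{J. reine angew. Math.} \textbf{206} (1961), 67--77.

\end{thebibliography}

\end{document}
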